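\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\T{{\rm T}}
\def\Ell{{\rm Ell}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A planar proof of the elliptic characterization]{A planar proof of the elliptic\\characterization of Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q56, 32E30, 32H02}
\keywords{Oka manifold, ellipticity, dominating spray, Oka's lifting principle}

\begin{abstract}
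We give a short proof of Kusakabe's theorem that Condition $\Ell_1$ is equivalent to the Oka property.
The transition map between two sprays is lifted to a space with one more variable, and the approximation problem on an arbitrary convex set then becomes a problem in that variable alone.
It is solved by Runge's theorem, the Cauchy--Green formula and a contraction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Modern Oka theory, which goes back to Gromov \cite{GroPDR,Gro}, relates two kinds of flexibility of a complex manifold: approximation of holomorphic maps into it, and deformation of such maps in entire families (see the monograph \cite{ForBook}).
The first kind is expressed by the following definition.
Manifolds are always connected and second countable.

\begin{defn}\label{defn:oka}
We call a complex manifold $Y$ {\em Oka} if, for every $n$ and every compact convex set $K\subset\C^n$, each $Y$-valued map holomorphic near $K$ is a uniform limit on $K$ of entire maps $\C^n\to Y$.
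\end{defn}

The second kind is expressed by a condition from \cite[p.\,72]{GroPDR}.

\begin{defn}\label{defn:ell1}
{\em Condition $\Ell_1$} on $Y$ requires that every holomorphic map $f:X\to Y$ from a Stein manifold be of the form $F(\cdot,0)$, where $F:X\times\C^N\to Y$ is holomorphic and $\partial_tF(x,0):\C^N\to\T_{f(x)}Y$ is onto for all $x\in X$.
\end{defn}

That Oka manifolds satisfy $\Ell_1$ is a standard consequence of Forstneri\v{c}'s Oka principle.
In 2018, Kusakabe discovered the reverse implication, and our purpose is to simplify its proof.

\begin{thm}[{Kusakabe \cite[Theorem 1.3]{Kus}}]\label{thm:ell1}
For complex manifolds, Condition $\Ell_1$ is equivalent to the Oka property.
\end{thm}

The proof in \cite{Kus}, which is also presented in the survey \cite[\S 3.2]{ForSurvey}, thickens a map to a local dominating spray, approximates this spray on a union of two convex sets, and then invokes the gluing theorem for sprays over Cartan pairs.
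Most of the analysis lies in the quoted results.
Local sprays come from Siu's Stein neighborhood theorem.
The gluing theorem rests on a construction of transition maps between nearby sprays and on a nonlinear splitting lemma with parameters, which in turn needs estimates for the $\bar\partial$-equation in several variables (see \cite[\S\S 5.7--5.10]{ForBook}).

A second route has recently become available.
Building on OpenAI's work on K3 surfaces \cite{OAI}, An, Du, Guo, Wang and Xie \cite[Theorem 1.4]{ADGWX} proved the much stronger result that it suffices to take for $X$ a point in Definition \ref{defn:ell1}.
Their argument is correspondingly longer.
It glues in one variable over product domains, reaches polydiscs by polynomial changes of coordinates, and treats general convex sets in a further step.

The point of the present proof is that gluing in one variable already suffices for every convex set.
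Suppose that a convex domain is cut along a level set of $\re\ell$, where $\ell$ is a complex affine function.
The pieces are not products, and this is what usually calls for estimates in several variables.
They are, however, the traces of products on the hyperplane $\zeta=\ell(z)$ in $\C\times\C^n$.
We have no means of extending $Y$-valued maps from this hyperplane.
But the {\em equation} which says that two such maps agree is $\C^d$-valued, $d=\dim Y$, and so it does extend.
We solve the extended equation in the variable $\zeta$ and restrict the solution to the hyperplane.

In this way the implication from $\Ell_1$ to the Oka property is proved in full from Cartan's Theorem B on convex domains, Runge's theorem in the plane, the Cauchy--Green formula and the contraction principle.
It uses no Stein neighborhood theorem, no gluing or splitting theorem for sprays, no $\bar\partial$-estimate or approximation theorem in several variables, and no form of the Oka principle.

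Several ingredients are borrowed.
The reduction to a single half-space, the connectedness argument, and the idea of a spray parameter which is prescribed on one set and small on another are Kusakabe's \cite{KusDense,Kus}.
Gluing two maps by solving an equation in a space of bounded holomorphic functions is the method of Gromov \cite{Gro} and Forstneri\v{c}--Prezelj \cite[\S 5]{ForPre}.
For its planar form, see \cite[\S 3]{ForMer}.
Closest to our Proposition \ref{prop:main} are \cite[Proposition 2.2]{OAI} and \cite[Lemmas 2.5 and 3.2]{ADGWX}, which use similar contractions over products of planar sets with polydiscs.
Passing to a graph in a space of higher dimension is Oka's lifting principle \cite{Oka}.
What we add is the application of this principle to the transition equation, for which we know of no earlier reference.

Section \ref{sec:ell1} contains the whole proof.
As in \cite{Kus}, we obtain the sharper statement that sprays are needed only over compact convex sets (Theorem \ref{thm:cell1}).
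The standard deduction of $\Ell_1$ from the Oka principle is recalled at the end.

\section{Proof of Theorem \ref{thm:ell1}}\label{sec:ell1}

Fix a complex manifold $Y$ of dimension $d$ and a complete distance inducing its topology.
For a nonempty compact set $K\subset\C^n$, let $\cO(K,Y)$ be the space of maps $K\to Y$ which extend holomorphically to a neighborhood of $K$, with the topology of uniform convergence.

\begin{defn}\label{defn:spray}
A {\em spray near $K$} is a holomorphic map $F:\Omega\times\C^N\to Y$, where $\Omega\subset\C^n$ is an open set containing $K$.
It is a spray {\em over} the map $F(\cdot,0)|_K$.
We call $F$ {\em dominating} if $\partial_tF(z,0)$ is surjective for all $z\in\Omega$, and {\em \'etale} if moreover $N=d$.
\end{defn}

Let $F$ be an \'etale spray over $f\in\cO(K,Y)$.
The map $(z,t)\mapsto(z,F(z,t))$ is injective on the compact set $K\times\{0\}$ and locally biholomorphic at its points.
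Hence it maps a neighborhood of $K\times\{0\}$ biholomorphically onto an open neighborhood $U_F\subset\C^n\times Y$ of the graph of $f$.
We write the inverse as $(z,y)\mapsto(z,\sigma_F(z,y))$.
Thus, for $(z,y)\in U_F$,
\begin{equation}\label{eq:chart}
F(z,\sigma_F(z,y))=y\quad\text{and}\quad\partial_tF(z,\sigma_F(z,y))\ \text{is invertible}.
\end{equation}

Our goal is the following convex form of the theorem.

\begin{thm}[{Kusakabe \cite[Theorem 2.2]{Kus}}]\label{thm:cell1}
Suppose that, for every $n$ and every compact convex set $K\subset\C^n$, there is a dominating spray over each element of $\cO(K,Y)$.
Then $Y$ is Oka.
\end{thm}

We use Cartan's Theorem B through two of its corollaries for a convex domain $Z\subset\C^m$ (see \cite[\S 2.6]{ForBook}).
\begin{enumerate}
\item[(B1)] Every holomorphic subbundle of $Z\times\C^N$ has a holomorphic complement.
\item[(B2)] Every holomorphic function on the intersection of $Z$ with a complex affine hyperplane extends holomorphically to $Z$.
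\end{enumerate}
The next two lemmas are standard linear facts.
We prove them so that nothing else has to be quoted.

\begin{lem}\label{lem:etale}
Let $K\subset\C^n$ be compact and convex.
If there is a dominating spray over $f\in\cO(K,Y)$, then there is an \'etale one.
\end{lem}

\begin{proof}
Let $F:\Omega\times\C^N\to Y$ be the given spray.
We may assume that $\Omega$ is convex and $0\in K$.
By (B1) there are projections $P(z)$ of $\C^N$, holomorphic in $z\in\Omega$, with $\ker P(z)=\ker\partial_tF(z,0)$.
A projection $P'$ is injective on the image of a projection $P$ whenever $\|P-P'\|<1$.
By uniform continuity, if $k$ is large then
\[
L(z)=P(z)\,P\bigl(\tfrac{k-1}{k}z\bigr)\cdots P\bigl(\tfrac1kz\bigr)
\]
therefore maps the image of $P(0)$, which we identify with $\C^d$, isomorphically onto that of $P(z)$ for all $z\in K$.
The spray $F(z,L(z)t)$, $t\in\C^d$, is then \'etale near $K$.
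\end{proof}

Let $H^\infty(W)$ denote the Banach space of bounded holomorphic maps $W\to\C^d$ with the supremum norm.

\begin{lem}\label{lem:cousin}
Let $\Omega\subset\C^n$ be open, $\eps>0$, and let $\Delta\subset\C$ be an open disc centered at $0$ of radius greater than $2\eps$.
Put
\begin{equation}\label{eq:AB}
A=\{\zeta\in\Delta:\re\zeta>\eps\}\times\Omega,\qquad
B=\{\zeta\in\Delta:\re\zeta<2\eps\}\times\Omega.
\end{equation}
There are bounded linear operators $T_A:H^\infty(A\cap B)\to H^\infty(A)$ and $T_B:H^\infty(A\cap B)\to H^\infty(B)$ such that $T_Ac+T_Bc=c$ on $A\cap B$.
\end{lem}

\begin{proof}
Take a smooth function $\chi:\C\to[0,1]$ which is $0$ near $\{\re\zeta\leq\eps\}$ and $1$ near $\{\re\zeta\geq2\eps\}$.
Given $c$, extend $\chi c$ to $B$, $(1-\chi)c$ to $A$, and $\chi_{\bar\zeta}\,c$ to $\Delta\times\Omega$ by zero.
These extensions are smooth.
The area integral
\[
v(\zeta,z)=\frac1\pi\int_\Delta\frac{\chi_{\bar\zeta}(w)\,c(w,z)}{\zeta-w}\,dS(w)
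\]
is holomorphic in $z$ and bounded on $\Delta\times\Omega$ by a constant times $\|c\|$.
By the Cauchy--Green formula, $v_{\bar\zeta}=\chi_{\bar\zeta}\,c$.
So we may take $T_Ac=(1-\chi)c+v$ and $T_Bc=\chi c-v$.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:main}
Let $K\subset\C^n$ be compact and convex, let $\ell:\C^n\to\C$ be a complex affine function, and assume that $K_0=\{z\in K:\re\ell(z)\leq0\}$ is nonempty.
Let $F$ and $G$ be \'etale sprays near $K_0$ and near $K$, respectively, with $F(\cdot,0)=G(\cdot,0)$ on a neighborhood of $K_0$.
Then, for every $\varphi\in\cO(K_0,\C^d)$, the map $z\mapsto F(z,\varphi(z))$ is a uniform limit on $K_0$ of elements of $\cO(K,Y)$.
\end{prop}

\begin{proof}
{\em The transition equation.}
The map $\gamma(z,t)=\sigma_G(z,F(z,t))$ is holomorphic near $K_0\times\{0\}$.
For $z$ near $K_0$ we have $\gamma(z,0)=0$, and $M(z)=\partial_t\gamma(z,0)$ is invertible.
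Replacing $F(z,t)$ by $F(z,M(z)^{-1}t)$ and $\varphi$ by $M\varphi$, we may assume that $M$ is the identity.
Then
\begin{equation}\label{eq:transition}
F(z,t)=G(z,t+q(z,t)),\qquad q(z,t)=O(|t|^2),
\end{equation}
with $q$ holomorphic near $K_0\times\{0\}$.
For $\eps>0$ put
\[
\Omega=\{z:\dist(z,K)<\eps\},\qquad\Omega'=\{z:\dist(z,K)<2\eps\}.
\]
Any given neighborhood of $K_0$ contains $\Omega_0=\{z\in\Omega':\re\ell(z)<3\eps\}$ when $\eps$ is small.
We can thus fix $\eps$ so that $G$ is defined over $\Omega'$, $F$ and $\varphi$ are defined over $\Omega_0$, and \eqref{eq:transition} holds for $z\in\Omega_0$ and $|t|<\eps$.

\smallskip
{\em Lifting.}
The map $z\mapsto(\ell(z),z)$ identifies $\Omega_0$ with a hyperplane section of the convex domain $Z=\{\zeta\in\C:\re\zeta<3\eps\}\times\Omega'$.
By (B2) there are holomorphic maps $\Phi:Z\to\C^d$ and $Q:Z\times\{|t|<\eps\}\to\C^d$ with
\[
\Phi(\ell(z),z)=\varphi(z),\qquad Q(\ell(z),z,t)=q(z,t).
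\]
The Taylor terms of $Q$ of order $0$ and $1$ in $t$ vanish where $\zeta=\ell(z)$.
Subtracting them, we arrange that $Q=O(|t|^2)$.

\smallskip
{\em Solving the lifted equation.}
Apply Lemma \ref{lem:cousin} with a disc $\Delta\supset\ell(\Omega)$, and let $\kappa\geq1$ bound the norms of $T_A$ and $T_B$.
The set $B$ in \eqref{eq:AB} is relatively compact in $Z$.
Hence, for every sufficiently small $\delta\in(0,\eps)$,
\begin{equation}\label{eq:lipschitz}
\|\partial_tQ\|\leq\frac1{2\kappa}\quad\text{on }(A\cap B)\times\{|t|\leq\delta\}.
\end{equation}
The planar sets $\ell(K_0)$ and $\overline\Delta\cap\{\eps\leq\re\zeta\leq2\eps\}$ are compact, convex and disjoint.
Runge's theorem gives a polynomial $h(\zeta)$ so close to $1$ on the first and to $0$ on the second that $p(\zeta,z)=h(\zeta)\Phi(\zeta,z)$ satisfies
\begin{equation}\label{eq:runge}
|p(\ell(z),z)-\varphi(z)|\leq\delta\ \text{ on }K_0,\qquad|p|\leq\frac\delta{2\kappa}\ \text{ on }A\cap B.
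\end{equation}
For $u$ in the closed ball $\{\|u\|\leq\delta\}$ of $H^\infty(A\cap B)$, write $Q[u](\zeta,z)=Q(\zeta,z,u(\zeta,z))$.
Suppressing restrictions to $A\cap B$, consider the map
\[
u\longmapsto T_Ap-T_BQ[u].
\]
It is $\frac12$-Lipschitz by \eqref{eq:lipschitz}, and its value at $0$ has norm at most $\delta/2$ by \eqref{eq:runge}.
So it is a contraction of the ball and has a fixed point $u$.
Put
\[
c=p+Q[u]\in H^\infty(A\cap B),\qquad a=T_Ac\in H^\infty(A),\qquad b=p-T_Bc\in H^\infty(B).
\]
On $A\cap B$ we have $b=T_Ap-T_BQ[u]=u$ and $a-b=c-p=Q[u]$.
Moreover $\|c\|\leq\delta/\kappa$.
Thus
\begin{equation}\label{eq:solution}
|b|\leq\delta\ \text{ and }\ a=b+Q[b]\ \text{ on }A\cap B,\qquad|b-p|\leq\delta\ \text{ on }B.
\end{equation}

\smallskip
{\em Restricting to the hyperplane.}
For $z\in\Omega$ define
\[
f_\delta(z)=
\begin{cases}
G\bigl(z,a(\ell(z),z)\bigr)&\text{if }\re\ell(z)>\eps,\\
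F\bigl(z,b(\ell(z),z)\bigr)&\text{if }\re\ell(z)<2\eps.
\end{cases}
\]
By \eqref{eq:transition} and \eqref{eq:solution} the two expressions agree where both apply, so $f_\delta:\Omega\to Y$ is holomorphic.
By \eqref{eq:runge} and \eqref{eq:solution} we have $|b(\ell(z),z)-\varphi(z)|\leq2\delta$ on $K_0$.
Since $F$ does not depend on $\delta$, it follows that $f_\delta(z)\to F(z,\varphi(z))$ uniformly on $K_0$ as $\delta\to0$.
\end{proof}

The rest is formal and follows Kusakabe's scheme.

\begin{proof}[Proof of Theorem \ref{thm:cell1}]
By Lemma \ref{lem:etale}, there is an \'etale spray over every holomorphic map from a compact convex set to $Y$.
Let $K_0\subset K$ be as in Proposition \ref{prop:main}, and let $\cA$ be the closure in $\cO(K_0,Y)$ of the restrictions of elements of $\cO(K,Y)$.
We claim that $\cA=\cO(K_0,Y)$.
The constant maps belong to $\cA$, and any $f\in\cO(K_0,Y)$ is joined to a constant by the path $f(z_0+s(z-z_0))$, $0\leq s\leq1$, where $z_0\in K_0$.
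So it is enough to see that $\cA$ is open.

Let $f\in\cA$ and let $F$ be an \'etale spray over $f$.
The maps in $\cO(K_0,Y)$ whose graphs lie in $U_F$ form a neighborhood $\cU$ of $f$.
Choose $g\in\cO(K,Y)$ with $g|_{K_0}\in\cU$, and an \'etale spray $G$ over $g$.
For $z$ near $K_0$ put
\[
\psi(z)=\sigma_F(z,G(z,0)),\qquad F_1(z,t)=F(z,\psi(z)+t).
\]
By \eqref{eq:chart}, $F_1$ is an \'etale spray with $F_1(\cdot,0)=G(\cdot,0)$ near $K_0$, and every $f_1\in\cU$ can be written as $f_1(z)=F_1(z,\varphi(z))$ with $\varphi(z)=\sigma_F(z,f_1(z))-\psi(z)$.
Proposition \ref{prop:main} gives $\cU\subset\cA$, which proves the claim.

Now let $f:V\to Y$ be holomorphic on an open neighborhood $V$ of an arbitrary compact convex set $K\subset\C^n$, and let $L\supset K$ be a closed ball.
Each point of the compact set $L\setminus V$ is strictly separated from $K$ by a real hyperplane.
Hence there are complex affine functions $\ell_1,\ldots,\ell_m$ such that the sets
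\[
L_0=L,\qquad L_j=\{z\in L_{j-1}:\re\ell_j(z)\leq0\}\quad(1\leq j\leq m)
\]
satisfy $K\subset L_m\subset V$.
Applying the claim to $L_j\subset L_{j-1}$ for $j=m,\ldots,1$, we approximate $f$ on $K$ by elements of $\cO(L,Y)$.

Finally, take closed balls $D_1\subset D_2\subset\cdots$ which contain $D_0=K$ and exhaust $\C^n$.
Given $\eta>0$, start from $f_0=f$ and choose successively $f_j\in\cO(D_j,Y)$ within $2^{-j}\eta$ of $f_{j-1}$ on $D_{j-1}$.
By completeness, the $f_j$ converge locally uniformly to an entire map within $\eta$ of $f$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell1}]
A compact convex set has arbitrarily small convex open neighborhoods, and these are Stein.
So $\Ell_1$ implies the hypothesis of Theorem \ref{thm:cell1}, and hence the Oka property.

The other implication predates \cite{Kus}, and we only repeat its usual proof (cf.\ \cite[Corollary 8.8.7]{ForBook}).
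It uses Forstneri\v{c}'s Oka principle with jet interpolation \cite[Theorem 5.4.4]{ForBook} in the following form: if a continuous map from a Stein manifold to an Oka manifold is holomorphic near a closed complex submanifold, then some globally holomorphic map has the same $1$-jet along that submanifold.

Let $Y$ be Oka, $X$ be Stein and $f:X\to Y$ be holomorphic.
The graph of $f$ is a Stein submanifold of $X\times Y$, so it has a Stein neighborhood by Siu's theorem \cite{Siu}.
On this neighborhood, Cartan's Theorem A provides finitely many holomorphic vector fields which are tangent to the fibers $\{x\}\times Y$ and span their tangent spaces.
Apply their flows, for times $t_1,\ldots,t_N$, to the point $(x,f(x))$ and project to $Y$.
This defines a holomorphic map $F_0(x,t)$ near a set $\{|t|\leq\rho(x)\}\subset X\times\C^N$, with $\rho$ positive and continuous, such that $F_0(\cdot,0)=f$ and every $\partial_tF_0(x,0)$ is onto.
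Extend $F_0$ continuously from this set to $X\times\C^N$ by radial retraction in $t$.
A holomorphic map $X\times\C^N\to Y$ with the same $1$-jet along $X\times\{0\}$ is as required in Definition \ref{defn:ell1}.
\end{proof}

\begin{rem}
(1) The proof shows that the hypothesis of Theorem \ref{thm:cell1} is itself equivalent to the Oka property.
It is from this form of the characterization that the localization principle for Zariski open Oka subsets is derived in \cite[\S 3]{Kus}.
\\
(2) The fact that sprays are defined for all $t\in\C^d$ is used exactly once.
We have no control of the Runge polynomial $h$ in the strip $0<\re\zeta<\eps$, so the parameter $b$ inserted into $F$ in the definition of $f_\delta$ may be very large there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADGWX}
S. An, Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie,
{\em A local approximation characterization of Oka manifolds},
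arXiv:2610.10475, version of October 14, 2026.

\bibitem{ForBook}
F. Forstneri\v{c},
{\em Stein manifolds and holomorphic mappings}, 2nd ed.,
Ergeb. Math. Grenzgeb. (3), vol. 56, Springer, Cham, 2017.

\bibitem{ForMer}
F. Forstneri\v{c},
{\em Mergelyan's and Arakelian's theorems for manifold-valued maps},
Mosc. Math. J. {\bf 19} (2019), 465--484.

\bibitem{ForSurvey}
F. Forstneri\v{c},
{\em Recent developments on Oka manifolds},
Indag. Math. (N.S.) {\bf 34} (2023), 367--417.

\bibitem{ForPre}
F. Forstneri\v{c} and J. Prezelj,
{\em Oka's principle for holomorphic fiber bundles with sprays},
Math. Ann. {\bf 317} (2000), 117--154.

\bibitem{GroPDR}
M. Gromov,
{\em Partial differential relations},
Ergeb. Math. Grenzgeb. (3), vol. 9, Springer, Berlin, 1986.

\bibitem{Gro}
M. Gromov,
{\em Oka's principle for holomorphic sections of elliptic bundles},
J. Amer. Math. Soc. {\bf 2} (1989), 851--897.

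\bibitem{KusDense}
Y. Kusakabe,
{\em Dense holomorphic curves in spaces of mappings and applications to universal maps},
Internat. J. Math. {\bf 28} (2017), 1750028.

\bibitem{Kus}
Y. Kusakabe,
{\em Elliptic characterization and localization of Oka manifolds},
Indiana Univ. Math. J. {\bf 70} (2021), 1039--1054.

\bibitem{Oka}
K. Oka,
{\em Sur les fonctions analytiques de plusieurs variables. I. Domaines convexes par rapport aux fonctions rationnelles},
J. Sci. Hiroshima Univ. Ser. A {\bf 6} (1936), 245--255.

\bibitem{OAI}
OpenAI,
{\em Every complex K3 surface is Oka},
preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{Siu}
Y.-T. Siu,
{\em Every Stein subvariety admits a Stein neighborhood},
Invent. Math. {\bf 38} (1976), 89--100.

\end{thebibliography}

\end{document}
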